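\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}^\beta_\infty}

\title[Maximal Inequalities for Invariant Capacities]{Maximal Inequalities for Invariant Capacities and Strong Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hardy--Littlewood maximal inequality and the Lebesgue differentiation theorem hold for every translation invariant, strongly subadditive capacity on $\R^n$. No homogeneity, kernel or covering property is assumed, the averages may be taken along any subspace, and the weak-type constant is $O(n\log n)$. From this we obtain a Jessen--Marcinkiewicz--Zygmund theorem for Choquet averages: the maximal function
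\[
\sup_{R\ni x}\frac{1}{C(R)}\int_R|f|\,dC
\]
over rectangles parallel to the axes is bounded on $L^p(C)$, $p>1$, for all Hausdorff contents and Riesz capacities. For the content of dimension $\beta$, the optimal class for strong differentiation is $L(\log L)^{\lceil\beta\rceil-1}$. Applications include a Federer--Ziemer theorem for local and nonlocal energies of arbitrary convex growth and new fine properties of functions in $W^{l,1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a monotone set function on $\R^n$ and, for $f\ge0$, write
\[
\int_E f\,dC:=\int_0^\infty C(\{x\in E:f(x)>t\})\,dt
\]
for its Choquet integral. When $C$ is Lebesgue measure, three classical facts organize the theory of differentiation. The Hardy--Littlewood maximal operator $\M$ is of weak-type $(1,1)$, so balls differentiate $L^1$. \emph{Intervals}, that is, bounded open rectangles parallel to the axes, differentiate $L(\log L)^{n-1}$ and no larger Orlicz class \cite{JMZ,Saks}. Arbitrary convex sets do not even differentiate bounded functions.

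When $C$ is a capacity, statements of this kind give Lebesgue points of Sobolev functions outside very small sets \cite{FZ}. They have been studied mainly for the following two families, which we call the \emph{classical capacities} of dimension $\beta\in(0,n)$. The first is the Hausdorff content $\HH(E)$, the infimum of $\sum r_i^\beta$ over coverings of $E$ by open balls of radii $r_i$. For it we set $s=1$. The second is the Riesz capacity
\[
\operatorname{cap}_{\alpha,s}(E):=\inf\{\|\varphi\|_{L^s}^s:\varphi\ge0,\ I_\alpha*\varphi\ge1\text{ on }E\},\qquad s>1,\quad \beta=n-\alpha s.
\]
Estimates for $\M$ in these two settings are due to Adams \cite{A1}, Orobitg and Verdera \cite{OV}, and Ooi and Phuc \cite{OP}. Extending \cite{A2}, Chen, Ooi and Spector \cite{COS} treated the stronger operator
\[
\M_Cf(x):=\sup_{r>0}\frac1{C(B(x,r))}\int_{B(x,r)}|f|\,dC.
\]
Throughout, functions are Borel and $L^p(C)$ consists of the quasicontinuous functions with $\int|f|^p\,dC<\infty$. Quasicontinuity means that the restriction of $f$ to the complement of an open set of arbitrarily small capacity is finite and continuous.

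\begin{theorem}[\cite{COS}]\label{known}
If $C$ is a classical capacity, then $\M_C$ is of weak-type $(1,1)$ on $L^1(C)$ and of strong-type $(p,p)$ on $L^p(C)$ for $p>1$.
\end{theorem}

The known proofs of such estimates use a particular description of the capacity: an optimal covering, an extremal potential, or the boundedness of $\M$ on a Sobolev space \cite{Kin}. The axiomatic treatment in \cite{BCRS} assumes a packing condition modelled on the Hausdorff content. This leaves two questions. For which capacities does Lebesgue's theorem hold? And what becomes of the other two classical facts for Choquet averages?

To answer the first, call $C:2^{\R^n}\to[0,\infty]$ \emph{admissible} if
\begin{itemize}
\item[(a)] $C(\emptyset)=0$, $C$ is monotone, and $C$ is finite on bounded sets;
\item[(b)] $C(E)=\inf\{C(G):G\supset E\text{ open}\}$, and $C$ is continuous along increasing sequences of open sets;
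\item[(c)] $C(E+z)=C(E)$ for all $z\in\R^n$;
\item[(d)] $C(E\cup F)+C(E\cap F)\le C(E)+C(F)$.
\end{itemize}
Conditions (a) and (b) are the usual regularity requirements, and (d) is equivalent to sublinearity of the Choquet integral. Lebesgue outer measure and the variational $p$-capacities are admissible. Every classical capacity is comparable to an admissible one (Lemma \ref{classical}).

Let $K$ be an origin-symmetric convex body in a subspace of $\R^n$ of dimension $d\ge1$. With $dy$ denoting Lebesgue measure on that subspace, put
\[
\M_Kf(x):=\sup_{r>0}\fint_{rK}|f(x+y)|\,dy.
\]
Our first result is

\begin{theorem}\label{main1}
Let $C$ be admissible and let $A_d:=15\lceil d\log_2(d+2)\rceil$.
\begin{itemize}
\item[(i)] If $1<p<\infty$, then for every $f$
\[
\int_{\R^n}(\M_Kf)^p\,dC\le\frac{2^pA_d}{p-1}\int_{\R^n}|f|^p\,dC.
\]
\item[(ii)] For every $f$ and $t>0$,
\[
C(\{\M_Kf>t\})\le\frac{A_d}{t}\int_{\R^n}|f|\,dC.
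\]
\end{itemize}
\end{theorem}

The constants do not depend on $C$. For Lebesgue measure, (ii) is the $O(d\log d)$ bound of Stein and Str\"omberg \cite{SS}.

The proof uses no covering lemma. We cut off the part of $|f|$ above height $t$, average it, put it back, and repeat at a larger scale. Although the Choquet integral is not additive, it is additive across a horizontal cut, so this operation does not increase it. The procedure is a variant of the filling scheme of Chacon and Ornstein \cite{CO}. The reduction to $O(d\log d)$ lacunary sequences of radii is as in \cite{NT}.

Write $\Phi_j(t):=t\log^j(e+t)$. The notation $R\to x$ means that $R$ runs over intervals containing $x$ whose diameters tend to zero.

\begin{corollary}\label{diff1}
Let $C$ be comparable to an admissible capacity, $1\le p<\infty$ and $f\in L^p(C)$.
\begin{itemize}
\item[(i)] For each $K$, $\displaystyle\lim_{r\to0}\fint_{rK}|f(x+y)-f(x)|^p\,dy=0$ for $C$-quasievery $x$.
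\item[(ii)] If $\int\Phi_{n-1}(|f|^p)\,dC<\infty$, then $\displaystyle\lim_{R\to x}\fint_R|f-f(x)|^p\,dy=0$ for $C$-quasievery $x$.
\end{itemize}
\end{corollary}

Without (d), part (i) fails even for balls and bounded functions, see Remark \ref{examples}.

Theorem \ref{main1} applies to Sobolev capacities for which no description by coverings or potentials is available. Consider
\[
\E(u):=\int_{\R^n}\big(F_0(u)+F_1(\nabla u)\big)dx+\iint F_2\big(h,u(x+h)-u(x)\big)\,dx\,d\nu(h).
\]
Here $\nu$ is a $\sigma$-finite Borel measure on $\R^n$, and $F_0$, $F_1$, $F_2(h,\cdot)$ are finite, convex and even and vanish at the origin. We assume only that $\E$ is finite on the space $\operatorname{Lip}_c$ of compactly supported Lipschitz functions. For compact $F$, let $C_\E(F)$ be the infimum of $\E(u)$ over $u\in\operatorname{Lip}_c$ with $u\ge1$ near $F$. Extend $C_\E$ to all sets as in Lemma \ref{extension}.

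\begin{corollary}\label{energy}
For $u\in\operatorname{Lip}_c$ and $t>0$,
\[
C_\E(\{\M u>2t\})\le A_n\,\E(u/t).
\]
If $u_k\in\operatorname{Lip}_c$, $u_k\to u$ almost everywhere, and $\E(\lambda(u_k-u_l))\to0$ as $k,l\to\infty$ for every $\lambda>0$, then $C_\E$-quasievery point is a Lebesgue point of $u$.
\end{corollary}

This includes fully anisotropic Orlicz energies, linear growth in some directions, and nonlocal total variations with singular jump measures.

We turn to the second question. Theorem \ref{known} does not extend to all admissible capacities (Remark \ref{examples}), so here $C$ is classical. Define the strong capacitary maximal function
\[
\M_C^Sf(x):=\sup_{R\ni x}\frac1{C(R)}\int_R|f|\,dC,
\]
where the supremum is over intervals. Strong maximal functions formed with Lebesgue averages, and measured by a content built from rectangles, were considered in \cite{STW}. The classical proof of the strong maximal theorem uses Fubini's theorem, which fails for capacities. The case $d=1$ of Theorem \ref{main1} takes its place.

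\begin{theorem}\label{main2}
Let $C$ be a classical capacity of dimension $\beta$. Put $j=\lceil\beta\rceil-1$, except when $s>1$ and $\beta$ is an integer, in which case put $j=\beta+\lceil s\rceil+2$.
\begin{itemize}
\item[(i)] If $1<p<\infty$, there is $A=A(n,\beta,s,p)$ such that for every $f$
\[
\int_{\R^n}(\M^S_Cf)^p\,dC\le A\int_{\R^n}|f|^p\,dC.
\]
\item[(ii)] There is $A=A(n,\beta,s)$ such that for every $f$ and $t>0$
\[
C(\{\M^S_Cf>t\})\le A\int_{\R^n}\Phi_j(|f|/t)\,dC.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{diff2}
Let $C$ and $j$ be as in Theorem \ref{main2} and $1\le p<\infty$. If $f$ is quasicontinuous and $\int\Phi_j(|f|^p)\,dC<\infty$, then for $C$-quasievery $x$
\[
\lim_{R\to x}\frac1{C(R)}\int_R|f-f(x)|^p\,dC=0.
\]
\end{corollary}

The power of the logarithm thus depends on the dimension of the capacity, and not on the number $n$ of free parameters of $R$. For the Hausdorff content the next result completes the picture.

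\begin{theorem}\label{sharp}
Let $C=\HH$ with $0<\beta<n$, and let $j=\lceil\beta\rceil-1$.
\begin{itemize}
\item[(i)] Suppose $\Psi$ is increasing, $\Psi(0)=0$, and $\Psi(t)=o(\Phi_j(t))$ as $t\to\infty$. Then there is a quasicontinuous $f\ge0$ with $\int\Psi(f)\,dC<\infty$ such that
\[
\limsup_{R\to x}\frac1{C(R)}\int_Rf\,dC=\infty
\]
on a set of positive $\mathcal H^\beta$ measure.
\item[(ii)] Replace intervals by all bounded open convex sets. If $\beta\le1$, the resulting maximal operator is of weak-type $(1,1)$. If $\beta>1$, differentiation fails on a set of positive $\mathcal H^\beta$ measure for some bounded $f\in L^1(C)$.
\end{itemize}
\end{theorem}

For an integer $1\le l<n$, every $u\in W^{l,1}(\R^n)$ has a representative $u^*\in L^1(\mathcal H^{n-l}_\infty)$ \cite[Theorem B]{A1}. The preceding results therefore give

\begin{corollary}\label{sobolev}
Let $1\le l<n$, $C=\mathcal H^{n-l}_\infty$ and $u\in W^{l,1}(\R^n)$.
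\begin{itemize}
\item[(i)] For each unit vector $v$, $\fint_{-r}^r|u^*(x+tv)-u^*(x)|\,dt\to0$ as $r\to0$ for $\mathcal H^{n-l}$ almost every $x$.
\item[(ii)] If $l=n-1$ or $u$ is bounded, then $C(R)^{-1}\int_R|u^*-u^*(x)|\,dC\to0$ as $R\to x$ for $\mathcal H^{n-l}$ almost every $x$.
\item[(iii)] If $l\le n-2$, then $u$ can be chosen so that $\limsup_{R\to x}\fint_Ru\,dy=\infty$ on a set of positive $\mathcal H^{n-l}$ measure.
\end{itemize}
\end{corollary}

We do not determine the optimal $j$ for Riesz capacities, and the value given for integer $\beta$ is probably too large. Theorem \ref{main1} also does not contain the strong-type estimates with $p\le1$ in \cite{A1,OV,OP}. Those cannot hold in this generality, since Lebesgue measure is admissible.

\section{Preliminaries}

The symbols $\lesssim$ and $\approx$, and the small constants $c>0$, depend only on the parameters in the statement being proved. An admissible capacity is countably subadditive by (b) and (d). By Choquet's theorem (\cite{Cho}, \cite[Theorem 6.3]{Den}), (d) implies
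\begin{equation}\label{sublinear}
\int(f+g)\,dC\le\int f\,dC+\int g\,dC\qquad(f,g\ge0).
\end{equation}
Splitting the defining integral at $t$ gives, for any monotone $C$,
\begin{equation}\label{cut}
\int f\,dC=\int\min(f,t)\,dC+\int(f-t)_+\,dC.
\end{equation}

\begin{lemma}\label{basic}
Let $C$ be admissible.
\begin{itemize}
\item[(i)] If $0\le h\in C_c(\R^n)$ and $\sigma$ is a compactly supported probability measure, then $\int h*\sigma\,dC\le\int h\,dC$.
\item[(ii)] If $f\ge0$, then $\int f\,dC$ is the infimum of $\int g\,dC$ over lower semicontinuous $g\ge f$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B$ be a ball containing the support of $h*\sigma$. By uniform continuity, for each $\varepsilon>0$ there is a finite convex combination $h'$ of translates of $h$ with $h*\sigma\le h'+\varepsilon\chi_B$. Apply \eqref{sublinear} and (c), and let $\varepsilon\to0$.

(ii) Fix $\theta>1$, take open sets $G_k\supset\{f>\theta^k\}$, and put $g=\sum_{k\in\mathbb Z}(\theta^{k+1}-\theta^k)\chi_{G_k}$. Then $g\ge f$. By \eqref{sublinear} and (b), $\int g\,dC\le\sum(\theta^{k+1}-\theta^k)C(G_k)$. This can be made arbitrarily close to $\sum(\theta^{k+1}-\theta^k)C(\{f>\theta^k\})\le\theta\int f\,dC$.
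\end{proof}

\begin{lemma}\label{extension}
Let $\kappa$ satisfy (a), (c) and (d) on compact sets. Put $C(G)=\sup\{\kappa(F):F\subset G\text{ compact}\}$ for open $G$, and $C(E)=\inf\{C(G):G\supset E\text{ open}\}$. Then $C$ is admissible.
\end{lemma}

\begin{proof}
Only (d) needs proof, and it suffices to treat open sets $G_1,G_2$. Let $F\subset G_1\cup G_2$ and $L\subset G_1\cap G_2$ be compact. Write $F=F_1\cup F_2$ with compact $F_i\subset G_i$. Then
\[
\kappa(F)+\kappa(L)\le\kappa(F_1\cup L)+\kappa(F_2\cup L)\le C(G_1)+C(G_2).\qedhere
\]
\end{proof}

We next recall the dyadic description of a classical capacity $C$. The letters $P,Q$ denote half-open dyadic cubes, $\ell(Q)$ is the side length, and $s'=s/(s-1)$. For a measure $\mu\ge0$ put
\[
\N(\mu):=\big\|\big(\mu(Q)\ell(Q)^{-\beta/s}\big)_Q\big\|_{\ell^{s'}},\qquad
W\mu(x):=\big\|\big(\mu(Q)\ell(Q)^{-\beta}\big)_{Q\ni x}\big\|_{\ell^{1/(s-1)}}.
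\]
Both are suprema if $s=1$. For Borel sets $E$,
\begin{equation}\label{dual}
C(E)^{1/s}\approx\sup\{\mu(E):\N(\mu)\le1\}.
\end{equation}
For $s=1$ this is Frostman's lemma \cite[Chapter 8]{Mat}. For $s>1$ it is the dual definition of capacity together with Wolff's inequality \cite[Sections 2.5 and 4.5]{AH}. H\"older's inequality and \eqref{dual} give, for $a_Q\ge0$,
\begin{equation}\label{primal}
C\Big(\Big\{\sum a_Q\chi_Q\ge1\Big\}\Big)\lesssim\sum a_Q^s\ell(Q)^\beta.
\end{equation}

Call a finite measure $\mu$ \emph{good} if $W\mu\le1$ holds $\mu$-almost everywhere. Restrictions of good measures are good, and good measures satisfy $\mu(Q)\le\ell(Q)^\beta$. We have
\begin{equation}\label{good}
C(E)\approx\sup\{\mu(E):\mu\text{ good}\}.
\end{equation}
For $s=1$ this is \eqref{dual}. For $s>1$ note that $\N(\mu)^{s'}=\int(W\mu)^{s'-1}d\mu$. A good measure on $E$ thus has $\N(\mu)^{s'}\le\mu(E)$, which gives $\mu(E)\lesssim C(E)$. Conversely, let $\mu$ be a finite measure on $E$ with $\N(\mu)\le1$, and put $\mu'=(\mu(E)/2)^{s-1}\mu$. Then $\N(\mu')^{s'}\le\mu'(E)/2$. The restriction of $\mu'$ to $\{W\mu'\le1\}$ is therefore good and has mass at least $(\mu(E)/2)^s$.

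For compact $F$ consider the tree capacity (compare \cite{ARSW})
\[
\kappa_0(F):=\inf\Big\{\sum a_Q^s\ell(Q)^\beta:a\ge0\text{ finitely supported},\ \sum a_Q\chi_Q\ge1\text{ near }F\Big\}.
\]

\begin{lemma}\label{classical}
If $C$ is classical, then $\kappa_0\approx C$ on compact sets, and $C$ is comparable to an admissible capacity.
\end{lemma}

\begin{proof}
By \eqref{primal}, $C\lesssim\kappa_0$. For the converse, let $P_i$ be the cubes of side $2^{-N}$ whose closures meet $F$. Their union $F_N$ is a neighborhood of $F$. By the minimax theorem,
\[
\sup_a\min_i\sum_{Q\supset P_i}a_Q=\min_\mu\big\|\big(\mu(Q)\ell(Q)^{-\beta/s}\big)_{\ell(Q)\ge2^{-N}}\big\|_{\ell^{s'}}.
\]
Here $a\ge0$ is finitely supported with $\sum a_Q^s\ell(Q)^\beta\le1$, and $\mu$ is a probability measure on $F_N$ with constant density on each $P_i$. Since $\beta<n$, including the smaller cubes changes the last norm by a bounded factor. By \eqref{dual} the right side is therefore at least $cC(F_N)^{-1/s}$. Thus $\kappa_0(F)\lesssim C(F_N)$, and $C(F_N)\to C(F)$ by outer regularity.

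We claim that $\kappa_0$ satisfies (d). Given competitors $a,a'$ for $F,F'$, put $U(Q)=\sum_{P\supset Q}a_P$, and define $U'$ likewise. The increments of $\max(U,U')$ and of $\min(U,U')$ from parent to child are competitors for $F\cup F'$ and $F\cap F'$. At $Q$ these two increments lie between $a_Q$ and $a'_Q$ and have sum $a_Q+a_Q'$. The claim follows from convexity of $t^s$.

Finally, let $\kappa(F)$ be the value of a fixed translation invariant mean on the bounded function $z\mapsto\kappa_0(F+z)$. Such a mean exists on every abelian group. Then $\kappa\approx C$ on compact sets, and Lemma \ref{extension} applies to $\kappa$. The comparison passes to open sets by \eqref{dual}, and to all sets by outer regularity.
\end{proof}

The next two lemmas are the Choquet versions of standard arguments.

\begin{lemma}\label{iterate}
Let $C$ be monotone. Let $T_0,\dots,T_j$ be order preserving operators on nonnegative functions such that $T_i(f+t)\le T_if+t$ and $C(\{T_if>t\})\le At^{-1}\int f\,dC$ for all $t>0$. Then
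\[
\int(T_if)^p\,dC\le\frac{2^pA}{p-1}\int f^p\,dC\quad(p>1),\qquad
C(\{T_j\cdots T_0f>t\})\lesssim\int\Phi_j(f/t)\,dC.
\]
\end{lemma}

\begin{proof}
From $T_if\le T_i(f-t)_++t$ we get
\[
t\,C(\{T_if>2t\})\le A\int_t^\infty C(\{f>\tau\})\,d\tau.
\]
Multiplying by $2^ppt^{p-2}$ and integrating gives the first assertion. Iterating gives
\[
t\,C(\{T_j\cdots T_0f>2^{j+1}t\})\le\frac{A^{j+1}}{j!}\int_t^\infty\log^j(\tau/t)\,C(\{f>\tau\})\,d\tau.
\]
The second assertion follows, because $\Phi_j'(u)\ge\log^j(e+u)$ and $\Phi_j$ is doubling.
\end{proof}

\begin{lemma}\label{approx}
Let $C$ be admissible and $\Phi(t)=\Phi_j(t^p)$. If $f$ is quasicontinuous and $\int\Phi(|f|)\,dC<\infty$, then there are continuous $g$ with $\int\Phi(|f-g|)\,dC$ arbitrarily small.
\end{lemma}

\begin{proof}
Fix $L>0$ and an open set $G$ off which $f$ is continuous. By Tietze's theorem there is a continuous $g$ with $|g|\le L$ that agrees off $G$ with the truncation of $f$ at $\pm L$. The set $\{|f-g|>\tau\}$ lies in $G\cup\{|f|>L\}$ for every $\tau>0$, and in $\{|f|>\tau/2\}$ for $\tau\ge2L$. Hence
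\[
\int\Phi(|f-g|)\,dC\le\Phi(2L)\big(C(G)+C(\{|f|>L\})\big)+\int_{2L}^\infty C(\{|f|>\tau/2\})\,d\Phi(\tau).
\]
Since $\Phi$ is doubling, the terms not involving $G$ tend to zero as $L\to\infty$. Choose $L$ first and then $G$.
\end{proof}

Our counterexamples rely on the following construction.

\begin{lemma}\label{cantor}
Let $0<\beta<n$ and $\varepsilon_k>0$, and let $U_k$ be bounded open sets with $\HH(U_k)\ge1$. For each $k\ge1$ there are finitely many homotheties $T_{k,i}$, with ratios $\rho_{k,i}\le\varepsilon_k$ and $\sum_i\rho_{k,i}^\beta=1$, such that
\[
\HH\Big(\bigcap_k\bigcup_iT_{k,i}U_k\Big)\ge c_0(n,\beta)>0.
\]
\end{lemma}

\begin{proof}
By Frostman's lemma and mollification, there are probability measures $\sigma_k$ with bounded density and compact support in $U_k$ such that $\sigma_k(B(x,r))\le Ar^\beta$, where $A=A(n,\beta)$. Starting from $\mu_0=\sigma_1$, we construct compactly supported probability measures $\mu_k$ with bounded density and
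\begin{equation}\label{growth}
\mu_k(B(x,r))\le(2-2^{-k})Ar^\beta.
\end{equation}
Take a grid of small side $\eta$, and let $m_i$ be the nonzero $\mu_{k-1}$-masses of its cells. Put $\rho_{k,i}=m_i^{1/\beta}$. This is $O(\eta^{n/\beta})=o(\eta)$, so we may place $T_{k,i}U_k$ inside the cube of side $\eta/2$ concentric with the $i$th cell. Set $\mu_k=\sum_im_i(T_{k,i})_\#\sigma_k$.

A ball of radius $r\le\eta/4$ meets at most one copy, so its mass is at most $m_iA(r/\rho_{k,i})^\beta=Ar^\beta$. For $r>\eta/4$ use $\mu_k(B(x,r))\le\mu_{k-1}(B(x,r+\sqrt n\,\eta))$. Since $\mu_{k-1}$ has bounded density, this is at most $Ar^\beta$ for $r\le r_0$, with $r_0$ independent of $\eta$. For $r>r_0$ and small $\eta$, \eqref{growth} follows from the previous step.

Choose the successive values of $\eta$ to decrease fast enough. Then $\mu_k$ converges weakly to a probability measure that is carried by each open set $\bigcup_iT_{k,i}U_k$ and has growth at most $2Ar^\beta$.
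\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{main1}]
We first prove (ii) for $0\le f\in C_c(\R^n)$. Write $P_rg(x)=\fint_{rK}g(x+y)\,dy$. Since $(\rho+r)K+z\supset\rho K$ for $z\in rK$, we have for $g\ge0$
\begin{equation}\label{speed}
\int_{(\rho+r)K}P_rg(x+y)\,dy\ge\int_{\rho K}g(x+y)\,dy.
\end{equation}

Put $\theta=1+1/d$. Let $\rho_1,\dots,\rho_N>0$ satisfy $\rho_{k+1}\ge(d+2)\rho_k$, and let $r_k=\theta\rho_k$. Then $\sum_{i<k}r_i\le r_k/(d+1)$, that is,
\begin{equation}\label{radii}
\rho_k+r_1+\dots+r_{k-1}\le r_k.
\end{equation}
Fix $t>0$ and define nonnegative functions in $C_c(\R^n)$ by
\[
f_0=f,\qquad f_k=\min(f_{k-1},t)+P_{r_k}\big((f_{k-1}-t)_+\big).
\]
By \eqref{sublinear}, Lemma \ref{basic}(i) and \eqref{cut},
\[
\int f_k\,dC\le\int\min(f_{k-1},t)\,dC+\int(f_{k-1}-t)_+\,dC=\int f_{k-1}\,dC.
\]
Chebyshev's inequality therefore gives
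\begin{equation}\label{filled}
C(\{f_N\ge t\})\le\frac1t\int f\,dC.
\end{equation}

Suppose that $f_N(x)<t$. Since $f_k\ge\min(f_{k-1},t)$, we have $f_k(x)<t$ for every $k\le N$. In particular $P_{r_k}((f_{k-1}-t)_+)(x)<t$, and so $P_{r_k}f_{k-1}(x)<2t$. On the other hand, \eqref{speed} shows that for every $\rho>0$
\[
\int_{(\rho+r_i)K}f_i(x+y)\,dy\ge\int_{\rho K}f_{i-1}(x+y)\,dy.
\]
Using this for $i=1,\dots,k-1$ and then \eqref{radii}, we obtain
\[
P_{\rho_k}f(x)\le\theta^dP_{r_k}f_{k-1}(x)<2et.
\]
We have shown that
\begin{equation}\label{inclusion}
\Big\{\max_{k\le N}P_{\rho_k}f>2et\Big\}\subset\{f_N\ge t\}.
\end{equation}

Now $\M_Kf\le e\sup_{i\in\mathbb Z}P_{\theta^i}f$. Let $L=\lceil d\log_2(d+2)\rceil$. Then $\theta^L\ge d+2$, because $\theta^d\ge2$. Hence \eqref{filled} and \eqref{inclusion} apply to any finite set of radii $\theta^i$ whose exponents lie in one residue class modulo $L$. By (b) and subadditivity,
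\[
C(\{\M_Kf>2e^2t\})\le\frac Lt\int f\,dC.
\]
Since $2e^2<15$, this is (ii) for $0\le f\in C_c(\R^n)$.

A nonnegative lower semicontinuous function is an increasing limit of such functions, and the corresponding open level sets increase. So (ii) extends to it by (b). The general case follows from Lemma \ref{basic}(ii). Part (i) follows from Lemma \ref{iterate}.
\end{proof}

Below, $\M_i$ denotes the centered one-dimensional maximal operator in the $i$th coordinate. By Theorem \ref{main1}, Lemma \ref{iterate} applies to $\M$ and to each $\M_i$ whenever $C$ is comparable to an admissible capacity.

\begin{proof}[Proof of Corollary \ref{diff1}]
We may assume that $C$ is admissible. In (i) let $T=\M_K$ and $j=0$. In (ii) let $T=2^n\M_1\cdots\M_n$ and $j=n-1$. In both cases $T$ dominates the averages in question, and $C(\{Th>t\})\lesssim\int\Phi_j(|h|/t)\,dC$.

Let $\omega(x)$ be the upper limit of the averages of $|f-f(x)|^p$. For continuous $g$,
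\[
\omega\le3^{p-1}\big(T(|f-g|^p)+|f-g|^p\big).
\]
Thus $C(\{\omega>t\})\lesssim\int\Phi_j(|f-g|^p/t)\,dC$. By Lemma \ref{approx} the left side vanishes for every $t>0$, and countable subadditivity finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{energy}]
We have $\E(\max(u,v))+\E(\min(u,v))\le\E(u)+\E(v)$. This is an equality for the local terms and follows from convexity for the nonlocal term. By Lemma \ref{extension}, $C_\E$ is admissible.

For $u\in\operatorname{Lip}_c$ and $k\ge1$ let $v_k=\min((|u|-k+1)_+,1)$. These functions sum to $|u|$. Almost everywhere at most one of their gradients is nonzero, and their increments between any two points have a common sign. A convex function vanishing at zero is superadditive on each half-line, so $\sum_k\E(v_k)\le\E(|u|)\le\E(u)$. Since $v_k=1$ on the open set $\{|u|>k\}$,
\[
\int(|u|-1)_+\,dC_\E\le\sum_{k\ge1}C_\E(\{|u|>k\})\le\E(u).
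\]
Now $\M u\le1+\M((|u|-1)_+)$, so Theorem \ref{main1} gives the first assertion for $t=1$. Apply it to $u/t$ for general $t$.

For the second assertion, pass to a subsequence with $\E(4^k(u_{k+1}-u_k))\le2^{-k}$. By countable subadditivity, quasievery $x$ satisfies $\M(u_{k+1}-u_k)(x)\le2\cdot4^{-k}$ for all large $k$. At such a point $u_k(x)$ converges to a finite limit $u^*(x)$, and $\M(u-u_k)(x)\to0$. Therefore
\[
\limsup_{r\to0}\fint_{B(x,r)}|u-u^*(x)|\,dy\le\M(u-u_k)(x)+|u_k(x)-u^*(x)|\to0.\qedhere
\]
\end{proof}

\begin{remark}\label{examples}
\rm (1) Strong subadditivity cannot be dropped. For open $G\subset\R^2$ let $C(G)$ be the supremum of the lengths of its horizontal sections, and extend $C$ by outer regularity. It satisfies (a)--(c) and is countably subadditive.

Choose closed intervals $I_k$ of length $1/k$ that cover each point of $[0,1]$ infinitely often. Let $G_k=\operatorname{int}(2I_k)\times(\frac344^{-k},3\cdot4^{-k})$. Take continuous $0\le f_k\le\chi_{G_k}$ with $f_k=1$ on $I_k\times[4^{-k},2\cdot4^{-k}]$. Since $C(\bigcup_{k\ge l}G_k)=2/l$, the bounded function $f=\sum f_k$ lies in $L^1(C)$. It vanishes on $[0,1]\times\{0\}$, a set of capacity one. Yet its average over $B((x,0),3\cdot4^{-k})$ is at least $1/(9\pi)$ whenever $x\in I_k$.

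(2) Theorem \ref{known} fails for some admissible capacities. Let $C(E)$ be the sum of the outer measures of the two coordinate projections of $E\subset\R^2$. Then $E=(0,1)\times\{1,\dots,N\}$ has $C(E)=1$, while $C(\{\M_C\chi_E\ge1/4\})\ge N$.
\end{remark}

From now on $C$ is classical. We need the weak-type part of Theorem \ref{known} for all Borel functions. Theorem \ref{main1} gives a short proof.

\begin{lemma}\label{balls}
$C(\{\M_Cf>t\})\lesssim t^{-1}\int|f|\,dC$ for every $f$ and $t>0$.
\end{lemma}

\begin{proof}
Let $f\ge0$ have finite integral. A ball is covered by $2^n$ dyadic cubes of comparable size. So if $\M_Cf(x)>t$, then $x\in3Q$ for some $Q$ with $\int_Qf\,dC>ct\,\ell(Q)^\beta$. Let $Q_i$ be the maximal cubes satisfying this inequality, and let $F$ be their union. Then $\M\chi_F\gtrsim1$ on $\{\M_Cf>t\}$. By Theorem \ref{main1} and \eqref{good}, it suffices to show that $t\mu(F)\lesssim\int f\,dC$ for every good $\mu$ on $F$.

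For $\tau>0$ choose good measures $\sigma_i$ on $Q_i\cap\{f>\tau\}$ whose masses are comparable to the capacities of these sets. Put $\mu_\tau=\sum_i\mu(Q_i)\ell(Q_i)^{-\beta}\sigma_i$. Then $\mu_\tau(P)\le\sigma_i(P)$ if $P\subset Q_i$, and $\mu_\tau(P)\le\mu(P)$ if $P\supset Q_i$. Hence $2^{1-s}\mu_\tau$ is good, and \eqref{good} yields
\[
\sum_i\mu(Q_i)\ell(Q_i)^{-\beta}C(Q_i\cap\{f>\tau\})\lesssim C(\{f>\tau\}).
\]
Integrating in $\tau$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $f\ge0$. There are finitely many orderings of the coordinates, so we may restrict the supremum to intervals $R$ with sides $\ell_1\ge\dots\ge\ell_n$.

\emph{Case 1: $s=1$ or $\beta\notin\mathbb N$.} Put $\gamma=\beta-j\in(0,1]$, $\delta=\ell_{j+1}$ and
\[
w(R):=\ell_1\cdots\ell_j\,\delta^\gamma.
\]
Let $\mu$ be uniform on $R$ with mass $w(R)$. For a cube $Q$ of side $r$,
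\[
\mu(Q)\le r^j\delta^\gamma\min(1,r/\delta)=r^\beta\min\big((\delta/r)^\gamma,(r/\delta)^{1-\gamma}\big).
\]
Since $\gamma<1$ when $s>1$, this gives $W\mu\lesssim1$. Hence $C(R)\gtrsim w(R)$.

Let $x\in R$ and identify $\R^j$ with $\R^j\times\{0\}$. The cubes $x+z+[-\delta,\delta]^n$, with $z\in\delta\mathbb Z^j$ and $|z_i|\le\ell_i$, cover $R$. The Choquet integral of $f$ over such a cube is $\lesssim\delta^\beta\M_Cf(x+y)$ for every $y\in z+[-\delta/2,\delta/2]^j$. Average in $y$ and sum in $z$, using subadditivity of $C$, to get
\[
\int_Rf\,dC\lesssim w(R)\fint_{\prod_{i\le j}[-2\ell_i,2\ell_i]}\M_Cf(x+y)\,dy.
\]
If $j=0$ there is one cube and no average. Consequently
\[
\frac1{C(R)}\int_Rf\,dC\lesssim\M_1\cdots\M_j\M_Cf(x).
\]
Both assertions now follow from Theorem \ref{main1} and Lemmas \ref{classical}, \ref{iterate} and \ref{balls}.

\emph{Case 2: $s>1$ and $\beta\in\mathbb N$.} We claim that for compact $E$ and $0<\lambda\le1$, with $L=\log(e/\lambda)$,
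\begin{equation}\label{restricted}
C(\{\M_C^S\chi_E>\lambda\})\lesssim\lambda^{-1}L^{s+\beta}C(E).
\end{equation}

We first define some auxiliary sets. We may assume $C(E)>0$. Choose a competitor $a$ for $\kappa_0(E)$ with $\sum a_Q^s\ell(Q)^\beta\lesssim C(E)$. Let $\nu$ have density $\sum a_Q^s\ell(Q)^{\beta-n}\chi_Q$, and for $0<\eta\le1$ put
\[
F_\eta=\Big\{\sum a_Q\chi_Q>\tfrac12\Big\}\cup\{W\nu\ge\eta\}.
\]
Let $b_Q=(\nu(Q)/(\eta\,\ell(Q)^\beta))^{1/(s-1)}$. Define $0\le b'_Q\le b_Q$ by $\sum_{P\supset Q}b'_P=\min(1,\sum_{P\supset Q}b_P)$. Then $\sum b'_Q\chi_Q\le1$, with equality on $\{W\nu\ge\eta\}$, and
\[
\sum(b_Q')^s\ell(Q)^\beta\le\eta^{-1}\sum b_Q'\nu(Q)\le\eta^{-1}\nu(\R^n).
\]
By \eqref{primal},
\begin{equation}\label{Feta}
C(F_\eta)\lesssim\eta^{-1}C(E).
\end{equation}
If $\sum_{P\supsetneq Q}a_P\le1/2$, then \eqref{primal} also gives $C(E\cap Q)\lesssim\nu(Q)$. A good measure $\mu$ on $E$ satisfies $\mu(Q)\lesssim C(E\cap Q)$. Hence, for every such $\mu$,
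\begin{equation}\label{Wmu}
\{W\mu\ge\eta\}\subset F_{c\eta}.
\end{equation}

Now let $x\in R$ with $C(E\cap R)>\lambda C(R)$. Put $w=\ell_1\cdots\ell_\beta$. Let $J$ be the set of integers $k$ with $\ell_{\beta+1}\le2^k<2\ell_\beta$, and put $\Lambda=\#J\ge1$ and $\tau=\Lambda^{1-s}$. The uniform measure on $R$ of mass $w$ gives a cube of side $r$ mass at most $r^\beta\min(1,r/\ell_{\beta+1},\ell_\beta/r)$. Its potential $W$ is therefore $\lesssim1/\tau$, and so $C(R)\gtrsim w\tau$. By \eqref{good} there is a good $\mu$ on $E\cap R$ of mass $m\gtrsim\lambda w\tau$.

Let $Q_k(y)$ be the dyadic cube of side $2^k$ containing $y$, and put $\theta_k(y)=2^{-k\beta}\mu(Q_k(y))$. For $k\in J$ the interval $R$ meets $\lesssim w2^{-k\beta}$ cubes of side $2^k$. So $\mu(\{\theta_k<c\lambda\tau\})\le m/4$ if $c$ is small. Since $\mu$ is good, for $\mu$-almost every $y$ at most $\Lambda/4$ indices satisfy $\theta_k(y)>4^{s-1}\tau$. The range $[c\lambda,4^{s-1}]$ is covered by $\lesssim L$ dyadic intervals $[\eta,2\eta)$. For one of them, the function
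\[
q(y):=\#\{k\in J:\eta\tau\le\theta_k(y)<2\eta\tau\}
\]
satisfies $\int q\,d\mu\ge2c_1m\Lambda/L$. Since $q\le\Lambda$, it follows that $\mu(\{q\ge c_1\Lambda/L\})\ge c_1m/L$.

For each $y\in R$ in this last set, select the $\lceil c_1\Lambda/L\rceil$th largest of the cubes counted by $q(y)$. The selection depends only on the cube and its ancestors, so distinct selected cubes are disjoint. They satisfy
\begin{equation}\label{selected}
\sum\ell(Q)^\beta\ge\frac1{2\eta\tau}\sum\mu(Q)\gtrsim\frac{\lambda w}{L\eta}.
\end{equation}
On each of them $W\mu\ge\eta\tau(c_1\Lambda/L)^{s-1}\gtrsim\eta L^{1-s}$. By \eqref{Wmu} they lie in $F=F_{c\eta L^{1-s}}$. Their triples then lie in $F^*=\{\M\chi_F>c\}$.

Each selected cube meets $R$ and has side at least $\ell_{\beta+1}$. Hence its orthogonal projection onto $x+\R^\beta$ lies in its triple. These projections have bounded overlap. Indeed, cubes whose projections share a point have disjoint cross-sections in $\R^{n-\beta}$, each of side at least $\ell_{\beta+1}$ and each meeting a fixed set of diameter at most $\sqrt n\,\ell_{\beta+1}$. The projections lie in $x+\prod_{i\le\beta}[-3\ell_i,3\ell_i]$. So \eqref{selected} gives
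\[
\M_1\cdots\M_\beta\chi_{F^*}(x)\gtrsim\frac\lambda{L\eta}.
\]
The set $F^*$ depends only on $E$, $\lambda$ and $\eta$. By Theorem \ref{main1}, Lemma \ref{iterate} and \eqref{Feta}, the points $x$ satisfying this inequality form a set of capacity
\[
\lesssim\frac{L\eta}\lambda\,L^{\beta-1}C(F)\lesssim\lambda^{-1}L^{s+\beta-1}C(E).
\]
Summing over the $\lesssim L$ values of $\eta$ proves \eqref{restricted}.

To conclude, let $0\le f\in C_c(\R^n)$ and $E_k=\{f\ge2^kt\}$. The definition of the Choquet integral gives $\M_C^Sf\le t+\sum_{k\ge0}2^kt\,\M_C^S\chi_{E_k}$. So if $\M^S_Cf(x)>3t$, then $\M_C^S\chi_{E_k}(x)>2^{-k}(k+1)^{-2}$ for some $k$. By \eqref{restricted},
\[
C(\{\M_C^Sf>3t\})\lesssim\sum_{k\ge0}2^k(k+1)^{s+\beta+2}C(\{f\ge2^kt\}).
\]
The right side is $\lesssim\int\Phi_j(f/t)\,dC$, which is (ii). Multiplying instead by $t^{p-1}$ and integrating gives (i). For general $f$, replace $C$ by a comparable admissible capacity. Then pass to lower semicontinuous functions by (b), and apply Lemma \ref{basic}(ii) to $f^p$ or $\Phi_j(f/t)$.
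\end{proof}

\begin{proof}[Proof of Corollary \ref{diff2}]
Choquet averages preserve order, are positively homogeneous, and commute with adding constants. So the proof of Corollary \ref{diff1} applies with $T=\M_C^S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\gamma=\beta-j$, and let $w(R)$ be as in Case 1 above. Covering $R$ by cubes of side $\ell_{j+1}$ shows that $C(R)\lesssim w(R)$.

(i) We use a version of the classical staircase \cite{Saks}. For large $N$ consider integers $m_1\ge\dots\ge m_{j+1}\ge0$ such that
\[
R_m=\prod_{i\le j+1}(0,2^{m_i})\times(0,1)^{n-j-1}\quad\text{has}\quad2^{N-1}<w(R_m)\le2^N.
\]
There are $\gtrsim N^j$ choices: take $m_{j+1}\le\dots\le m_2\le N/(2n)$ freely and solve for $m_1$. Let $U$ be the union of the $R_m$.

Let $\mu_m$ be uniform of mass $w(R_m)$ on the part of $R_m$ where $x_i>2^{m_i-1}$ for all $i\le j+1$. For a ball $B$ of radius $r$,
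\[
\mu_m(B)\lesssim r^\beta\prod_{i\le j+1}\min(1,2^{m_i}/r)^\gamma.
\]
For each $i$, at most three values of $m_i$ with $2^{m_i}>r$ allow $\mu_m(B)>0$. Summing geometric series over the remaining values gives $\sum_m\mu_m(B)\lesssim r^\beta$. Hence $C(U)\gtrsim2^NN^j$.

Take a rapidly increasing sequence $N_k$, and let $h_k$ be the content of the corresponding set $U$. Apply Lemma \ref{cantor} to the sets $h_k^{-1/\beta}U$. We obtain homotheties $S_{k,i}$ with ratios $\lambda_{k,i}\le1$ and $\sum_i\lambda_{k,i}^\beta=1/h_k$, and a set $Z$ of positive content. Each $x\in Z$ lies, for every $k$, in an interval $R=S_{k,i}R_m$ of diameter less than $1/k$.

Fix $\varphi\in C_c^\infty((-1,2)^n)$ with $0\le\varphi\le1$ and $\varphi=1$ on $(0,1)^n$. Put
\begin{equation}\label{bumps}
f_{k,i}=k2^{N_k}\,\varphi\circ S_{k,i}^{-1},\qquad f=\sup_{k,i}f_{k,i}.
\end{equation}
The open set $G_k=\bigcup_iS_{k,i}(-1,2)^n$ has content $\lesssim1/h_k$, and $f$ restricted to the complement of $\bigcup_{k\ge l}G_k$ is continuous. So $f$ is quasicontinuous. If $N_k$ grows fast enough,
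\[
\int\Psi(f)\,dC\lesssim\sum_k\Psi(k2^{N_k})\,2^{-N_k}N_k^{-j}<\infty.
\]
Each interval $R$ above contains $S_{k,i}(0,1)^n$. Hence $\int_Rf\,dC\gtrsim k2^{N_k}\lambda_{k,i}^\beta\gtrsim kC(R)$, which proves (i).

(ii) If $\beta\le1$, a convex set of diameter $r$ has content $\approx r^\beta$. The maximal operator is then dominated by a multiple of $\M_C$, and Lemma \ref{balls} applies.

Let $\beta>1$, so that $j\ge1$. We use a Perron tree, in the form given in \cite{Keich}, with a Cantor set of slopes. Put $b=2^{1/\gamma}\ge2$ and $\delta=b^{-N}$. For $\epsilon\in\{0,1\}^N$ define
\begin{gather*}
g_\epsilon(x_1)=\sum_{k=1}^N\epsilon_kb^{-k}(x_1-k/N),\\
P_\epsilon=\{0<x_1<3,\ |x_2-g_\epsilon(x_1)|<\delta\}\times(0,1)^{j-1}\times(0,\delta)^{n-j-1}.
\end{gather*}
Let $U=\bigcup P_\epsilon$, and let $E$ be the closure of $U\cap\{x_1<1\}$. Four translates of $P_\epsilon\cap E$ cover $P_\epsilon$, so $C(P_\epsilon\cap E)\ge C(P_\epsilon)/4$.

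For $(k-1)/N\le x_1\le k/N$, the terms of $g_\epsilon$ with index at least $k$ have total modulus at most $4b^{-k}/N$. This part of $E$ is thus covered by $2^{k-1}$ plates of length $1/N$ and thickness $\tau_k\approx b^{-k}/N+\delta\lesssim1/N$. Each plate is covered by $\lesssim N^{-1}\tau_k^{-j}$ cubes of side $\tau_k$. Therefore
\[
C(E)\lesssim\sum_{k\le N}2^kN^{-1}\tau_k^\gamma\lesssim N^{-\gamma}.
\]

For $2<x_1<3$, the numbers $d_k=b^{-k}(x_1-k/N)$ satisfy $b^{-k}\le d_k\le3b^{-k}$ and $d_{k+1}\le d_k/2$. The $2^k$ partial sums $\sum_{i\le k}\epsilon_id_i$ are then $b^{-k}$-separated, and the tails are at most $3b^{-k}$. Take $\epsilon$ uniformly at random and $y$ uniform in $(-\delta,\delta)$. The law of $g_\epsilon(x_1)+y$ gives every interval of length $r$ mass $\lesssim r^\gamma$. So the average over $\epsilon$ of the uniform probability measures on $P_\epsilon\cap\{x_1>2\}$ gives balls of radius $r$ mass $\lesssim r^\beta$. Hence $C(U)\gtrsim1$.

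After dilation we obtain pairs $E_k,U_k$ of this form with $C(U_k)\ge1$ and $C(E_k)<c_02^{-k-1}$. Choose continuous $0\le\varphi_k\le1$ with $\varphi_k=1$ on $E_k$ and $C(\{\varphi_k>0\})<c_02^{-k-1}$. Apply Lemma \ref{cantor} so that $\operatorname{diam}T_{k,i}U_k<1/k$, and put $f=\sup_{k,i}\varphi_k\circ T_{k,i}^{-1}$. Then $f\in L^1(C)$ and $C(\{f>0\})\le c_0/2$. So $f$ vanishes on a subset of $\bigcap_k\bigcup_iT_{k,i}U_k$ of positive content. Each point of this subset lies in arbitrarily small convex sets on which the Choquet average of $f$ is at least $1/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sobolev}]
Part (i) follows from Corollary \ref{diff1}(i) and Lemma \ref{classical}. Part (ii) follows from Corollary \ref{diff2}, since $j=0$ when $l=n-1$, and $\Phi_j(|u^*|)\lesssim|u^*|$ when $u$ is bounded.

For (iii), take $\beta=n-l$, so that $j\ge1$. Let $u=\sum_{k,i}f_{k,i}$ with $f_{k,i}$ as in \eqref{bumps}. If $N_k$ grows fast enough,
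\[
\|u\|_{W^{l,1}}\lesssim\sum_kk2^{N_k}\sum_i\lambda_{k,i}^{n-l}\lesssim\sum_kkN_k^{-j}<\infty.
\]
Since $\beta$ is an integer, $|R_m|=w(R_m)\le2^{N_k}$. Thus $\fint_Ru\,dy\ge k$ for $R=S_{k,i}R_m$, and the upper limit is infinite at every point of $Z$.
\end{proof}

\end{document}
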